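\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{step}[thm]{Step}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Lo}{\operatorname{Locus}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Rel}{\mathcal{R}}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}_1}
\newcommand{\Nu}{\mathcal{N}^1}
\numberwithin{equation}{section}

\title{Quadratic relations among divisors on Fano manifolds}
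\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a complex Fano manifold with Picard number $\rho_X$ and Lefschetz defect $\delta_X$. We show that the kernel of the cup product $\Sym^2H^2(X,\R)\to H^4(X,\R)$ has dimension at most $(1+\delta_X/2)\rho_X$, and we determine the optimal bound for every $\delta_X\geq 3$. It follows that, in every dimension,
$b_4(X)\geq \rho_X(9\rho_X-79)/18$, with equality exactly for products of del Pezzo surfaces of degree $1$. Moreover $X$ splits off a del Pezzo surface as soon as $b_4(X)<\rho_X(2\rho_X-7)/4$; for $3$-folds this is the splitting theorem of Mori and Mukai. We also obtain a sharp bound on the rank of $\pi_3(X)$.
\end{abstract}

\maketitle

\section{Introduction}
\noindent Let $X$ be a smooth, complex Fano variety with Picard number $\rho_X$. For a prime divisor $D\subset X$, let $\N(D,X)$ be the span of the classes of the curves of $D$ in the real vector space $\N(X)$ of numerical classes of $1$-cycles. The largest codimension of $\N(D,X)$, as $D$ varies, is the \emph{Lefschetz defect} $\delta_X$. Casagrande, and then Casagrande, Romano and Secci, described the Fano varieties for which it is large.

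\begin{thm}[\cite{codim}, Th.~1.1 and 3.3; \cite{delta3}, Th.~1.4 and Lemma 6.8]\label{known}
Let $X$ be a smooth Fano variety with $\delta_X\geq 3$. There is a smooth Fano variety $T$, with $\dim T=\dim X-2$ and $\delta_T\leq\delta_X$, such that the following hold.
\begin{enumerate}[$(a)$]
\item If $\delta_X\geq 4$, then $X$ is the product of $T$ and a del Pezzo surface of Picard number $\delta_X+1$. In particular $\delta_X\leq 8$.
\item If $\delta_X=3$, then $X$ is the blow-up of a $\pr^2$-bundle over $T$ along three disjoint smooth irreducible subvarieties, each finite and surjective over $T$. If moreover $\N(T)$ is spanned by curves of anticanonical degree $1$, then $X$ is the product of $T$ and the del Pezzo surface of Picard number $4$.
\end{enumerate}
\end{thm}

If $D'$ is a divisor orthogonal to $\N(D,X)$, then $D\cup D'=0$ in $H^4(X,\R)$. Thus Th.~\ref{known} concerns some very special quadratic relations in the cohomology ring, namely products in which one factor is a prime divisor. In this paper we bound the space of \emph{all} quadratic relations. Set
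$$\Rel(X):=\ker\bigl(\Sym^2H^2(X,\R)\stackrel{\cup}{\longrightarrow}H^4(X,\R)\bigr),\qquad q_X:=\dim\Rel(X).$$
A relation need not be a product: on the variety of complete flags of a simple group, $\Rel(X)$ is spanned by the Killing form \cite{borel}. In fact a general subspace of $\Sym^2H^2(X,\R)$ of codimension $2\rho_X-1$ contains no non-zero product at all, so information on products alone leaves room for $q_X$ to be about $\rho_X^2/2$. This order of magnitude does occur for weak Fano varieties (Ex.~\ref{weak}). Our main result says that for Fano varieties $q_X$ is at most linear in $\rho_X$, independently of the dimension, and that the same is true for any set of divisor classes.

\begin{thm}\label{main}
Let $X$ be a smooth Fano variety, and $K\subseteq H^2(X,\R)$ a linear subspace. Then
$$\dim\bigl(\Rel(X)\cap\Sym^2K\bigr)\leq\frac{\delta_X+2}{2}\,\dim K.$$
In particular $q_X\leq\frac{\delta_X+2}{2}\,\rho_X$.
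\end{thm}

The proof does not use Th.~\ref{known}. Combining the two results, we get the optimal inequality for each value $\delta_X\geq 3$.

\begin{thm}\label{sharp}
Let $X$ be a smooth Fano variety, and $\delta\geq 3$ an integer with $\delta_X\leq\delta$. Then
$$q_X\leq\frac{\delta(\delta+3)}{2(\delta+1)}\,\rho_X,$$
and equality holds if and only if $X$ is a product of del Pezzo surfaces of Picard number $\delta+1$.

In particular every smooth Fano variety satisfies $q_X\leq\frac{44}{9}\rho_X$, with equality exactly for products of del Pezzo surfaces of degree $1$.
\end{thm}

These bounds have the following topological consequences.

\subsection*{Betti numbers}
When $\dim X\geq 3$, the hard Lefschetz theorem gives $b_4(X)\geq b_2(X)=\rho_X$. For Fano varieties the lower bound is actually quadratic.

\begin{corollary}\label{betti}
Let $X$ be a smooth Fano variety.
\begin{enumerate}[$(a)$]
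\item We have $b_4(X)\geq\rho_X(9\rho_X-79)/18$, with equality if and only if $X$ is a product of del Pezzo surfaces of degree $1$.
\item If $b_4(X)<\rho_X(2\rho_X-7)/4$, then $X\cong S\times T$ where $S$ is a del Pezzo surface with $\rho_S\geq 5$.
\end{enumerate}
\end{corollary}

For a $3$-fold we have $b_4(X)=\rho_X$, and the condition in $(b)$ reads $\rho_X\geq 6$. So $(b)$ extends to every dimension the theorem of Mori and Mukai \cite{morimukai} that such a $3$-fold is $S\times\pr^1$. The threshold is optimal, since it is attained by all powers of the sextic del Pezzo surface.

\subsection*{The third homotopy group}
Quadratic relations are dual to the Whitehead products of classes in $\pi_2(X)$. This gives the following.

\begin{corollary}\label{pi3}
Let $X$ be a smooth Fano variety. Then $\rk\pi_3(X)\leq b_3(X)+\frac{44}{9}\,b_2(X)$, with equality if and only if $X$ is a product of del Pezzo surfaces of degree $1$.
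\end{corollary}

\subsection*{Images of Fano varieties}
Since Th.~\ref{main} holds for every subspace $K$, it also applies to the targets of morphisms from $X$, which may be singular and not Fano.

\begin{corollary}\label{images}
Let $X$ be a smooth Fano variety and $X\to Y$ a surjective morphism onto a projective variety. Then
$b_4(Y)\geq\rho_Y(\rho_Y-\delta_X-1)/2\geq\rho_Y(\rho_Y-9)/2$.
\end{corollary}

\subsection*{Related work}
The central open problem on Fano varieties with large Picard number is whether $\rho_X\leq\frac{9}{2}\dim X$, with equality only for products of del Pezzo surfaces of degree $1$. This is known up to dimension $4$, see \cite{b27} and references therein. We do not solve this problem: we characterize the same extremal varieties, in every dimension, by comparing $\rho_X$ with $b_4(X)$ instead of $\dim X$. We also do not claim that the constant in Th.~\ref{main} is optimal when $\delta_X\leq 2$; for the geometry of the case $\delta_X=2$ see \cite{delta2}.

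The generalized Mukai conjecture, which bounds $\rho_X$ when $X$ has no rational curves of anticanonical degree $1$, was recently proved by OpenAI \cite{openai} using quantum cohomology; see also \cite{li}. The principle that a relation among divisor classes must be deformed by rational curves of low degree belongs to that circle of ideas. Theorem \ref{detect} below is a quadratic case of this principle, for which we give a direct proof without Gromov--Witten theory. The proof uses the compactification of a space of based rational curves by tuples of polynomials, familiar from the theory of quasi-maps \cite{givental,FM}.

\subsection*{Strategy of the proof of Theorem \ref{main}}
We view a relation $R$ as a symmetric bilinear form on $\N(X)$, and we test it on surfaces ruled by rational curves. Two kinds of curve classes matter: those of curves of anticanonical degree $1$ covering a divisor, and those of free curves of anticanonical degree $2$.

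First, $R$ is determined by the numbers $R(\gamma,\gamma)$ for these classes $\gamma$. Indeed a free curve through a very general point can be deformed in a complete one-parameter family in which only curves of these two kinds break off. This is not yet a useful bound, because the number of such classes can be much larger than $\rho_X$.

The second point is that, for enough classes $\gamma$, the single number $R(\gamma,\gamma)$ determines the whole linear form $R(\gamma,\cdot)$, up to at most $\delta_X$ parameters. So it suffices to choose a basis among these classes, and each element of the basis contributes a bounded number of parameters. The symmetry of $R$ then halves the contribution of $\delta_X$.

\subsection*{Structure of the paper}
Section \ref{notation} contains the notation and two elementary lemmas. In Section \ref{lines} we study relations along curves of degree $1$ and $2$, and in Section \ref{detection} we show that these curves detect every relation. Theorems \ref{main} and \ref{sharp} are proved in Section \ref{proof}. Section \ref{last} contains the proofs of the corollaries and some examples.

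\section{Notation and preliminaries}\label{notation}
\noindent All varieties are complex. Throughout, $X$ is a smooth Fano variety of dimension $n\geq 1$. In inductive arguments we regard a point as a Fano variety, and as an empty product, with $\rho=q=\delta=0$.

The space $\Nu(X)=H^2(X,\R)$ is dual to $\N(X)$. We identify $\Sym^2\Nu(X)$ with the space of symmetric bilinear forms on $\N(X)$, by setting
$$(DD')(\beta,\gamma):=\tfrac{1}{2}\bigl((D\cdot\beta)(D'\cdot\gamma)+(D\cdot\gamma)(D'\cdot\beta)\bigr),$$
and we write $R(\beta):=R(\beta,\beta)$. We use the same symbol for a $1$-cycle and for its class. The \emph{degree} of $\beta\in\N(X)$ is $\deg\beta:=-K_X\cdot\beta$. Only finitely many classes of a given degree are represented by effective integral $1$-cycles.

A non-constant morphism $f\colon\pr^1\to X$ is \emph{free} if $f^*T_X$ is nef; in this case $f_*[\pr^1]$ is a \emph{free class}, and its degree is at least $2$. A rational curve is free if its normalization is. A \emph{conic class} is a free class of degree $2$.

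A \emph{line} is an irreducible rational curve of degree $1$, and a \emph{line class} is the class of a line. For a line class $\ell$, the union $\Lo(\ell)$ of all lines with class $\ell$ is a proper closed subset of $X$. We say that $\ell$ is \emph{divisorial} if $\Lo(\ell)$ contains a prime divisor. We will use two closed subsets
$$W\subseteq N\subsetneq X.$$
Here $W$ is the union of $\Lo(\ell)$ over the non-divisorial line classes, so that $\codim W\geq 2$. The set $N$ is the closure of the union of the non-free rational curves of degree $\leq 2$; it contains every line, and $N\neq X$ by \cite[II.3.10]{kollar}.

\begin{remark}\label{freespan}
The set of free classes is closed under addition, and spans $\N(X)$.

Indeed two free curves can be moved so as to meet, and their union deforms to a free curve \cite[II.7.6]{kollar}. Moreover $X$ is rationally connected, so there is a very free curve through every point \cite[V.2.13, IV.3.9, IV.3.10]{kollar}. By attaching enough such curves to any rational curve $C$, we get a comb that deforms to a free curve \cite[II.7.9, II.7.10]{kollar}. Hence $C$ is in the span of the free classes. Finally, rational curves span $\N(X)$ by the cone theorem.
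\end{remark}

\begin{lemma}\label{ruled}
Let $S$ be a smooth projective surface, $S\to B$ a morphism onto a smooth curve with general fiber $F\cong\pr^1$, and $\sigma\subset S$ a section.
\begin{enumerate}[$(a)$]
\item There is a birational morphism $\mu\colon S\to S_0$ over $B$, where $S_0$ is a $\pr^1$-bundle, such that $\mu$ is an isomorphism near $\sigma$.
\end{enumerate}
Given any such $\mu$, factor it into blow-ups of points, and let $e_1,\dotsc,e_s$ be the total transforms in $S$ of the exceptional curves.
\begin{enumerate}[$(a)$]
\setcounter{enumi}{1}
\item If $F_j$ is the fiber containing $e_j$, then $F_j-e_j$ is effective, and its support is connected and meets $\sigma$.
\item For every morphism $f\colon S\to X$ and every $R\in\Rel(X)$ we have
\begin{equation}\label{formula}
2R(f_*\sigma,f_*F)=(\sigma^2)\,R(f_*F)+\sum_{j=1}^sR(f_*e_j).
\end{equation}
\end{enumerate}
\end{lemma}
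\begin{proof}
Since $K_S\cdot F=-2$, the $(-1)$-curves in a singular fiber have total multiplicity at least $2$. The section meets just one component of the fiber, of multiplicity $1$. So we can contract a $(-1)$-curve disjoint from $\sigma$, and $(a)$ follows by induction.

For $(b)$, suppose that the $j$-th exceptional curve $E$ arises by blowing up a point of multiplicity $k$ on a fiber. The new fiber minus $E$ is the strict transform of the old fiber plus $(k-1)E$. This divisor is effective with connected support: if $k\geq 2$ its support is the whole fiber, and if $k=1$ the strict transform is isomorphic to the old fiber. Both properties are preserved by pulling back to $S$, and $(F_j-e_j)\cdot\sigma=1$.

For $(c)$, note that $\Nu(S)$ is the orthogonal sum of the plane spanned by $\sigma$ and $F$, and of the lines spanned by the $e_j$, where $e_j^2=-1$. Therefore for $a,b\in\Nu(S)$:
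$$a\cdot b=(a\cdot\sigma)(b\cdot F)+(a\cdot F)(b\cdot\sigma)-(\sigma^2)(a\cdot F)(b\cdot F)-\sum_j(a\cdot e_j)(b\cdot e_j).$$
Write $R=\sum_iD_iD_i'$. Since $R$ is a relation, $\sum_if^*D_i\cdot f^*D_i'=0$, and this is \eqref{formula}.
\end{proof}

\begin{lemma}\label{linear}
Let $V$ be a real vector space with basis $v_1,\dotsc,v_r$, and $\mathcal{Q}$ a vector space of symmetric bilinear forms on $V$. Assume that for every $i$ the space
$$\bigl\{Q(v_i,\cdot)\,|\,Q\in\mathcal{Q},\ Q(v_i,v_i)=0\bigr\}\subseteq V^*$$
has dimension at most $\delta$. Then $\dim\mathcal{Q}\leq\frac{\delta+2}{2}\,r$.
\end{lemma}
\begin{proof}
Set $Q_{ij}:=Q(v_i,v_j)$. By assumption, for every $i$ there is a set $J_i\subseteq\{1,\dotsc,r\}\smallsetminus\{i\}$ with $|J_i|\leq\delta$ and with the following property: if $Q\in\mathcal{Q}$ has $Q_{ii}=0$ and $Q_{ij}=0$ for all $j\in J_i$, then the $i$-th row of $Q$ vanishes.

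There are at most $\delta r$ pairs $(i,j)$ with $j\in J_i$. After reversing the order of the basis if necessary, at most $\delta r/2$ of them have $j>i$. Suppose that $Q\in\mathcal{Q}$ vanishes at these pairs and on the diagonal. If the rows before the $i$-th vanish, then $Q_{ij}=Q_{ji}=0$ for $j<i$. So $Q_{ij}=0$ for all $j\in J_i$, and the $i$-th row vanishes too. By induction $Q=0$, hence $\dim\mathcal{Q}\leq r+\delta r/2$.
\end{proof}

\section{Relations along lines and conics}\label{lines}
\noindent In this section we compare the number $R(\gamma)$ with the linear form $R(\gamma,\cdot)$, for $\gamma$ of degree $1$ or $2$.

\begin{lemma}\label{line}
Let $\ell$ be a line class and $R\in\Rel(X)$.
\begin{enumerate}[$(a)$]
\item If $\ell$ is not divisorial, then $R(\ell)=0$.
\item If $E\subseteq\Lo(\ell)$ is a prime divisor and $R(\ell)=0$, then $R(\ell,\cdot)$ vanishes on $\N(E,X)$.
\end{enumerate}
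\end{lemma}
\begin{proof}
The lines with class $\ell$ are parametrized by finitely many irreducible components $V$ of the normalized space of rational curves of $X$. Since lines cannot break, each $V$ is projective. It has dimension at least $n-2$, and carries a smooth $\pr^1$-fibration $U\to V$ with an evaluation morphism $u\colon U\to X$; see \cite[II.1.2, II.2.11--II.2.15]{kollar}.

Let $\Gamma\subset U$ be an irreducible curve which is not a fiber of $U\to V$, and $B$ its normalization. The ruled surface $S:=U\times_VB$ has a section $\sigma$ mapping birationally onto $\Gamma$, and \eqref{formula} gives
\begin{equation}\label{smooth}
2R(u_*\Gamma,\ell)=(\sigma^2)\,R(\ell).
\end{equation}

If $\ell$ is not divisorial, then $\dim U\geq n-1>\dim u(U)$, so we can choose $\Gamma$ contracted by $u$. The map $S\to X$ is generically finite, because $V$ is finite over the Chow variety, and it contracts $\sigma$. Hence $\sigma^2<0$, and \eqref{smooth} yields $(a)$.

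In case $(b)$ we choose $V$ with $u(U)=E$. Then $\N(E,X)$ is spanned by $\ell$ and by the classes $u_*\Gamma$ as above. We have $R(\ell,\ell)=0$ by assumption, and $R(\ell,u_*\Gamma)=0$ by \eqref{smooth}.
\end{proof}

\begin{lemma}\label{conic}
Let $\gamma$ be a conic class which is not the sum of two divisorial line classes, and let $R\in\Rel(X)$. If $R(\gamma)=0$, then $R(\gamma,\cdot)=0$.
\end{lemma}
\begin{proof}
The space $\N(X)$ is spanned by complete intersections of very ample divisors \cite[Rem.~2.4]{delta3}, so it is enough to show that $R(C,\gamma)=0$ for a general such curve $C$. We have $C\cap W=\emptyset$.

On the space of free morphisms of class $\gamma$, the evaluation at $\infty\in\pr^1$ is smooth, so its image is a dense open subset of $X$, which meets $C$. Take a curve in this space that dominates $C$, and let $B$ be its smooth projective model. We get a rational map $B\times\pr^1\dashrightarrow X$. Let $f\colon S\to X$ be a resolution of it, and $\sigma\subset S$ the transform of $B\times\{\infty\}$. In the notation of Lemma \ref{ruled} we have $f_*F=\gamma$ and $f(\sigma)=C$. By \eqref{formula}, it suffices to show that $R(f_*e_j)=0$ for every $j$.

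The cycles $f_*e_j$ and $f_*(F_j-e_j)$ are effective with rational components, and their sum has class $\gamma$. If one of them is zero, then $f_*e_j$ has class $0$ or $\gamma$, and we are done. Otherwise both are lines. By Lemma \ref{ruled}$(b)$ the image of $\Supp(F_j-e_j)$ is connected and meets $C$, so the line $f_*(F_j-e_j)$ meets $C$. It is therefore not contained in $W$, and its class is divisorial. By the assumption on $\gamma$ the class of $f_*e_j$ is not divisorial, and $R(f_*e_j)=0$ by Lemma \ref{line}$(a)$.
\end{proof}

Let $\Phi\subset\N(X)$ be the set consisting of the divisorial line classes, and of the conic classes that are not sums of two divisorial line classes. The span of $\Phi$ contains every conic class. Lemmas \ref{line}$(b)$ and \ref{conic} give the following.

\begin{proposition}\label{row}
For every $\gamma\in\Phi$ we have
$$\dim\bigl\{R(\gamma,\cdot)\,|\,R\in\Rel(X),\ R(\gamma)=0\bigr\}\leq\delta_X.$$
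\end{proposition}

\section{Lines and conics detect every relation}\label{detection}
\noindent This section is devoted to the proof of the following result.

\begin{thm}\label{detect}
Let $R\in\Rel(X)$ be such that $R(\gamma)=0$ whenever $\gamma$ is a divisorial line class or a conic class. Then $R=0$.
\end{thm}

By Rem.~\ref{freespan} it is enough to show that $R(\beta)=0$ for every free class $\beta$: then $2R(\beta,\beta')=R(\beta+\beta')-R(\beta)-R(\beta')=0$ for all free classes $\beta,\beta'$, and these span $\N(X)$.

Given a point $x\in X$ and a class $\beta$, let $M_\beta$ be the space of morphisms $f\colon\pr^1\to X$ with $f_*[\pr^1]=\beta$ and $f(\infty)=x$. In particular $M_0$ is a point.

\begin{step}\label{point}
We can choose $x\in X\smallsetminus N$ in such a way that, for every class $\beta$:
\begin{enumerate}[$(a)$]
\item $M_\beta$ is either empty or of pure dimension $\deg\beta$, and it is non-empty if $\beta$ is free;
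\item the morphisms in $M_\beta$ whose image meets $W$ form a subset of dimension at most $\deg\beta-1$.
\end{enumerate}
\end{step}
\begin{proof}
We take $x$ very general. Then every rational curve through $x$ is free \cite[II.3.11]{kollar}. For a free class $\beta$, the space of free morphisms of class $\beta$ has pure dimension $\deg\beta+n$, and the evaluation at $\infty$ is smooth on it \cite[II.3.5.4]{kollar}. This gives $(a)$. Since $\codim W\geq 2$, the free morphisms meeting $W$ form a subset of dimension at most $\deg\beta+n-1$ \cite[II.3.7]{kollar}. Taking its general fiber over $X$, we get $(b)$.
\end{proof}

We fix a free class $\beta$, set $d:=\deg\beta\geq 2$, and choose an irreducible component $M$ of $M_\beta$. We embed $X\subseteq\pr^k$ by $|-mK_X|$ for some $m>0$, with $x=(1:0:\dots:0)$.

Let $\A$ be the affine space of tuples $P=(P_0,\dotsc,P_k)$ of polynomials in $z$, where $P_0$ is monic of degree $md$ and the other $P_i$ have degree less than $md$. A morphism in $M$ is given by a unique such tuple without common zeros. Thus $M$ is locally closed in $\A$; let $\overline{M}$ be its closure. The group $\C^*$ acts on $\A$ by
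$$(t\cdot P)(z):=t^{md}P(z/t),$$
and preserves $M$ and $\overline{M}$. The coordinates on $\A$ are the coefficients of $z^{md-w}$ for $1\leq w\leq md$, and such a coefficient has weight $w$.

We write each $P\in\overline{M}$ as $P=gP'$, where $g$ is the monic greatest common divisor of the $P_i$. The equations of $X$ vanish on $P$, hence on $P'$. So $P'$ defines a morphism $\pr^1\to X$, possibly constant, that sends $\infty$ to $x$. We call the roots of $g$ the \emph{base points} of $P$.

\begin{step}\label{bubble}
Let $B$ be a smooth irreducible curve with a morphism $B\to\overline{M}$ whose image meets $M$, and let $b\in B$ map to $P=gP'$. Let $\mu\colon S\to B\times\pr^1$ be a sequence of blow-ups, over the common zeros of the polynomials, that resolves the induced rational map into a morphism $f\colon S\to X$.

For a base point $z_0$ of $P$, let $Z$ be the part of the fiber of $S$ over $b$ that is supported on $\mu^{-1}(b,z_0)$. Then $f_*Z$ is an effective cycle with rational components, its support contains $P'(z_0)$, and
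$$m\deg f_*Z=\ord_{z_0}g.$$
\end{step}
\begin{proof}
Near $\mu^{-1}(b,z_0)$ the polynomials generate an ideal $\ol_S(-G)$, where $G$ is a divisor supported on $\mu^{-1}(b,z_0)$, and $f^*\ol_{\pr^k}(1)\cong\ol_S(-G)$. In this neighborhood the fiber over $b$ is $F_0+Z$, where $F_0$ is the strict transform of $\{b\}\times\pr^1$. Since $G\cdot(F_0+Z)=0$, we get
$$m\deg f_*Z=-G\cdot Z=G\cdot F_0=\ord_{z_0}g>0.$$
The support of $Z$ is a connected union of rational curves, and is not contracted to a point, so its image is $\Supp f_*Z$. It meets $F_0$ at a point whose image is $P'(z_0)$.
\end{proof}

Every point of $\overline{M}$ lies on a curve as in Step \ref{bubble}. So for every base point $z_0$ of any $P\in\overline{M}$, the number $d(z_0):=(\ord_{z_0}g)/m$ is a positive integer. If $d(z_0)=1$, then $P'(z_0)$ lies on a line, and hence in $N$.

We say that $P\in\overline{M}$ is \emph{good} if either it has no base points, or it has exactly one base point $z_0$ and one of the following holds:
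\begin{enumerate}[(I)]
\item $d(z_0)=1$ and $P'(z_0)\notin W$;
\item $d(z_0)=2$ and $P'(z_0)\notin N$.
\end{enumerate}
This property is invariant under $\C^*$.

\begin{step}\label{count}
The closure of the set of points of $\overline{M}$ that are not good has dimension at most $d-2$.
\end{step}
\begin{proof}
Consider the points $P$ with base points $z_1,\dotsc,z_s$, where $s\geq 1$. We fix the following data, for which there are finitely many possibilities: $s$, the integers $d_j:=d(z_j)$, the class of $P'$, and the set $J$ of indices $j$ with $P'(z_j)\in N$. Then $P$ is determined by $P'$ and $z_1,\dotsc,z_s$.

By Step \ref{point}$(a)$, the morphism $P'$ varies in a space of dimension $d-\sum_jd_j$. Since $P'(\infty)=x\notin N$, for a given $P'$ there are only finitely many choices of $z_j$ with $j\in J$. So our points lie in a constructible set of dimension at most
$$d-\sum_{j\in J}d_j-\sum_{j\notin J}(d_j-1).$$
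If $d_j=1$ then $j\in J$, so every term in the two sums is at least $1$. The dimension is therefore at most $d-2$, unless $s=1$ and either $d_1=1$, or $d_1=2$ and $J=\emptyset$.

In the second case $P$ is good. In the first case, if $P$ is not good, then $P'$ is a morphism of degree $d-1$ whose image meets $W$. By Step \ref{point}$(b)$ it varies in dimension at most $d-2$, and it determines $z_1$ up to finitely many choices.
\end{proof}

\begin{step}\label{family}
There are a $\pr^1$-bundle $S_0\to B$ over a smooth projective curve, a section $\sigma$ with $\sigma^2<0$, and a rational map $\varphi\colon S_0\dashrightarrow X$, with the following properties:
\begin{enumerate}[$(a)$]
\item $\varphi$ is regular near $\sigma$, and $\varphi(\sigma)=\{x\}$;
\item in suitable local trivializations of $S_0$, the map $\varphi$ is induced by a morphism from an open subset of $B$ to $\overline{M}$, whose image meets $M$ and consists of good points.
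\end{enumerate}
\end{step}
\begin{proof}
Let $\nu\colon\A\to\A$ be the finite morphism that raises each coordinate to the power given by its weight, so that $\nu(ty)=t\cdot\nu(y)$. Choose an irreducible component $\widetilde{M}$ of $\nu^{-1}(\overline{M})$ mapping onto $\overline{M}$. It is the affine cone over a projective variety $\pr(\widetilde{M})$ of dimension $d-1\geq 1$.

By Step \ref{count}, a general curve section of $\pr(\widetilde{M})$ contains only points lying over good points, and its general point lies over $M$. Let $B$ be the normalization of this curve and $L$ the pullback of $\ol(1)$ to $B$, so that $\deg L>0$. The coefficient of $z^{md-w}$ in $P_i$ defines a section of $L^{\otimes w}$.

Let $S_0$ be the total space of $L$, completed by the section at infinity $\sigma$; we have $\sigma^2=-\deg L$. If we interpret $z$ as the tautological section on the total space of $L$, the $P_i$ become sections of the pullback of $L^{\otimes md}$, and they define $\varphi$. Local trivializations of $L$ give $(b)$. Finally $z^{-md}P$ is regular along $\sigma$, with value $(1,0,\dotsc,0)$, which gives $(a)$.
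\end{proof}

\begin{step}
We have $R(\beta)=0$.
\end{step}
\begin{proof}
Let $\mu\colon S\to S_0$ be a sequence of blow-ups over the base points that resolves $\varphi$ into a morphism $f\colon S\to X$. It is an isomorphism near $\sigma$. In the notation of Lemma \ref{ruled} we have $f_*F=\beta$ and $f_*\sigma=0$, so \eqref{formula} becomes
$$-(\sigma^2)\,R(\beta)=\sum_jR(f_*e_j).$$
Since $\sigma^2\neq 0$, it is enough to show that each summand vanishes.

The divisor $e_j$ lies over the base point $z_0$ of a good point $P=gP'$. Let $Z$ be as in Step \ref{bubble}; by Lemma \ref{ruled}$(b)$ we have $0\leq e_j\leq Z$. In case (I), $f_*Z$ is a line which is not contained in $W$, so its class is divisorial. In case (II), $f_*Z$ has degree $2$, and it has a component through $P'(z_0)\notin N$. This component is free, so it has degree $2$ and coincides with $f_*Z$; thus the class of $f_*Z$ is a conic class.

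In both cases $f_*Z$ is a reduced irreducible curve with $R(f_*Z)=0$. Then $f_*e_j$ is either $0$ or $f_*Z$, and $R(f_*e_j)=0$.
\end{proof}

This completes the proof of Th.~\ref{detect}.

\section{Proof of Theorems \ref{main} and \ref{sharp}}\label{proof}

\begin{proof}[Proof of Th.~\ref{main}]
Set $\Rel_K:=\Rel(X)\cap\Sym^2K$. Every $R\in\Rel_K$ has $K^\perp\subseteq\N(X)$ in its radical. Choose $\gamma_1,\dotsc,\gamma_r\in\Phi$ whose images in $\N(X)/K^\perp$ form a basis for the span of the image of $\Phi$. Then $r\leq\dim K$. Let $V\subseteq\N(X)$ be the span of $\gamma_1,\dotsc,\gamma_r$.

If $R\in\Rel_K$ restricts to zero on $V$, then it restricts to zero on $V+K^\perp$. This subspace contains $\Phi$, hence all divisorial line classes and all conic classes, so $R=0$ by Th.~\ref{detect}. Thus $\Rel_K$ embeds in the space of symmetric bilinear forms on $V$. By Prop.~\ref{row} its image satisfies the assumption of Lemma \ref{linear} with $\delta=\delta_X$, and the statement follows.
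\end{proof}

For an integer $\delta\geq 3$ set
$$c(\delta):=\frac{\delta(\delta+3)}{2(\delta+1)}=\frac{\delta+2}{2}-\frac{1}{\delta+1}.$$
This is a strictly increasing function, with $c(3)=9/4$ and $c(8)=44/9$.

\begin{remark}\label{product}
A del Pezzo surface $S$ with $\rho_S=\delta+1$ has $q_S=\binom{\delta+2}{2}-1=c(\delta)\rho_S$. By the K\"unneth formula, $q_{X\times Y}=q_X+q_Y$ for smooth Fano varieties $X$ and $Y$.
\end{remark}

\begin{lemma}\label{descend}
Suppose that $\delta_X\geq 3$, and let $T$ be as in Th.~\ref{known}. Then
$$\rho_X-\rho_T=\delta_X+1\quad\text{and}\quad q_X-q_T\leq c(\delta_X)(\rho_X-\rho_T).$$
\end{lemma}
\begin{proof}
For $\delta_X\geq 4$ this follows from Rem.~\ref{product}. Let $\delta_X=3$, so that $X$ is the blow-up of a $\pr^2$-bundle over $T$ along $S_1,S_2,S_3$, each of codimension $2$. Let $\xi\in\Nu(X)$ be the pullback of a tautological class, and $E_i$ the exceptional divisor over $S_i$. Then $\Nu(X)$ is the direct sum of $\Nu(T)$ and of the span of $\xi,E_1,E_2,E_3$, so $\rho_X=\rho_T+4$. By \cite[Th.~7.31 and Lemma 7.32]{voisin}, with real coefficients:
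$$H^4(X)\cong H^4(T)\oplus\xi H^2(T)\oplus\R\xi^2\oplus\bigoplus_{i=1}^3H^2(S_i).$$
For $D\in H^2(T)$, the class $E_i\cup D$ corresponds to the pullback of $D$ in the summand $H^2(S_i)$. This pullback is injective, because $S_i\to T$ is surjective. Therefore the image of $\Sym^2\Nu(X)$ in $H^4(X)$ has dimension at least $\binom{\rho_T+1}{2}-q_T+4\rho_T+1$. On the other hand $\dim\Sym^2\Nu(X)=\binom{\rho_T+1}{2}+4\rho_T+10$. We conclude that $q_X\leq q_T+9=q_T+4c(3)$.
\end{proof}

\begin{proof}[Proof of Th.~\ref{sharp}]
We fix $\delta$ and argue by induction on the dimension, the case of a point being trivial. If $\delta_X\leq 2$, then $q_X\leq 2\rho_X<c(\delta)\rho_X$ by Th.~\ref{main}.

Suppose that $\delta_X\geq 3$, and let $T$ be as in Th.~\ref{known}. Since $\delta_T\leq\delta$, Lemma \ref{descend} and the inductive hypothesis give
$$q_X\leq q_T+c(\delta_X)(\rho_X-\rho_T)\leq c(\delta)\rho_X.$$
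If equality holds, then $\delta_X=\delta$, and $T$ is a product of del Pezzo surfaces of Picard number $\delta+1\geq 4$. In particular $\N(T)$ is spanned by lines. So in both cases of Th.~\ref{known}, $X$ is the product of $T$ and a del Pezzo surface of Picard number $\delta+1$. Conversely, such products attain equality by Rem.~\ref{product}.

The last assertion is the case $\delta=8$, which applies to every $X$.
\end{proof}

\section{Applications and examples}\label{last}

\begin{proof}[Proof of Cor.~\ref{betti}]
We have $b_4(X)\geq\binom{\rho_X+1}{2}-q_X$, with equality exactly when $H^4(X,\R)$ is spanned by products of divisors. This is the case for a product of del Pezzo surfaces. Since
$$\binom{\rho_X+1}{2}-\frac{44}{9}\rho_X=\frac{\rho_X(9\rho_X-79)}{18}\quad\text{and}\quad\binom{\rho_X+1}{2}-\frac{9}{4}\rho_X=\frac{\rho_X(2\rho_X-7)}{4},$$
part $(a)$ follows from Th.~\ref{sharp} with $\delta=8$. In case $(b)$ we get $q_X>\frac{9}{4}\rho_X$. Then $\delta_X\geq 4$ by Th.~\ref{sharp} with $\delta=3$, and Th.~\ref{known}$(a)$ applies.
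\end{proof}

\begin{proof}[Proof of Cor.~\ref{pi3}]
Since $X$ is simply connected, we have Whitehead's exact sequence \cite{whitehead}
$$H_4(X)\longrightarrow\Gamma\bigl(H_2(X)\bigr)\longrightarrow\pi_3(X)\longrightarrow H_3(X)\longrightarrow 0.$$
After tensoring with $\R$, the first map is dual to the cup product $\Sym^2H^2(X,\R)\to H^4(X,\R)$. Hence $\rk\pi_3(X)=b_3(X)+q_X$, and we apply Th.~\ref{sharp}.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{images}]
Let $K\subseteq\Nu(X)$ be the pullback of $\Nu(Y)$, so that $\dim K=\rho_Y$. The image of $\Sym^2K$ in $H^4(X,\R)$ is contained in the pullback of $H^4(Y,\R)$. By Th.~\ref{main} its dimension is at least $\binom{\rho_Y+1}{2}-\frac{\delta_X+2}{2}\rho_Y=\rho_Y(\rho_Y-\delta_X-1)/2$, and $\delta_X\leq 8$.
\end{proof}

\begin{remark}
When $\delta_X=0$, quadratic relations are invariant under reflections, as they are on flag varieties. Indeed let $\gamma\in\Phi$ be such that $R(\gamma)\neq 0$ for some relation $R$. By Prop.~\ref{row} there is a unique $\alpha_\gamma\in\Nu(X)$ such that $2R(\gamma,\cdot)=R(\gamma)\,\alpha_\gamma$ for all $R\in\Rel(X)$, and we have $\alpha_\gamma\cdot\gamma=2$. The reflection $v\mapsto v-(\alpha_\gamma\cdot v)\gamma$ of $\N(X)$ then preserves every element of $\Rel(X)$.
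\end{remark}

\begin{example}
Linear growth of $q_X$ occurs already for $\delta_X=0$. Let $X$ be the product of $r$ copies of the flag $3$-fold $\pr(T_{\pr^2})$. Each factor has a single relation, a definite form in two variables, so $\rho_X=2r$ and $q_X=r$. No non-zero combination of these forms is a product of two real linear forms, hence $\delta_X=0$.
\end{example}

\begin{example}\label{weak}
There is no linear bound on $q_X$ if $-K_X$ is only nef and big. Let $X_n$ be the smooth projective toric variety given by the Weyl chambers of type $A_n$. It is weak Fano, and its even Betti numbers are the Eulerian numbers; see \cite{BB}. Thus $\rho_{X_n}=2^{n+1}-n-2$ and $b_4(X_n)\leq 3^{n+1}$, so that $q_{X_n}/\rho_{X_n}^2$ tends to $1/2$ as $n\to\infty$.
\end{example}

\begin{thebibliography}{CRS22}

\bibitem[BB11]{BB}
V.~Batyrev and M.~Blume, \emph{The functor of toric varieties associated with Weyl chambers and Losev--Manin moduli spaces}, Tohoku Math. J. \textbf{63} (2011), 581--604.

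\bibitem[Bor53]{borel}
A.~Borel, \emph{Sur la cohomologie des espaces fibr\'es principaux et des espaces homog\`enes de groupes de Lie compacts}, Ann. of Math. \textbf{57} (1953), 115--207.

\bibitem[Cas12]{codim}
C.~Casagrande, \emph{On the Picard number of divisors in Fano manifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{45} (2012), 363--403.

\bibitem[Cas25]{b27}
C.~Casagrande, \emph{Towards the classification of Fano $4$-folds with $b_2\geq 7$}, arXiv:2508.21207.

\bibitem[Cas26]{delta2}
C.~Casagrande, \emph{On the geometry of Fano varieties with Lefschetz defect $2$}, arXiv:2608.26301.

\bibitem[CRS22]{delta3}
C.~Casagrande, E.~A.~Romano, and S.~A.~Secci, \emph{Fano manifolds with Lefschetz defect $3$}, J. Math. Pures Appl. \textbf{163} (2022), 625--653; version with corrigendum, arXiv:2201.02413.

\bibitem[FM99]{FM}
M.~Finkelberg and I.~Mirkovi\'c, \emph{Semi-infinite flags. I. Case of global curve $\pr^1$}, Amer. Math. Soc. Transl. Ser.~2, vol.~194, 1999, 81--112.

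\bibitem[Giv96]{givental}
A.~Givental, \emph{Equivariant Gromov--Witten invariants}, Internat. Math. Res. Notices (1996), no.~13, 613--663.

\bibitem[Kol96]{kollar}
J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Ergebnisse der Mathematik und ihrer Grenzgebiete, vol.~32, Springer, 1996.

\bibitem[Li26]{li}
D.~Li, \emph{On Fujita's advanced generalized Mukai conjecture}, arXiv:2611.05452.

\bibitem[MM81]{morimukai}
S.~Mori and S.~Mukai, \emph{Classification of Fano $3$-folds with $B_2\geq 2$}, Manuscripta Math. \textbf{36} (1981), 147--162; erratum, \textbf{110} (2003), 407.

\bibitem[Ope26]{openai}
OpenAI, \emph{The generalized Mukai conjecture}, preprint, September 2026, available at \texttt{github.com/openai/math}.

\bibitem[Voi02]{voisin}
C.~Voisin, \emph{Hodge theory and complex algebraic geometry I}, Cambridge University Press, 2002.

\bibitem[Whi50]{whitehead}
J.~H.~C.~Whitehead, \emph{A certain exact sequence}, Ann. of Math. \textbf{52} (1950), 51--110.

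\end{thebibliography}
\end{document}
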